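\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Which Families are Essential to Large Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of unbounded treewidth \emph{forces} a graph $H$ if its $H$-free members have bounded treewidth. Alecu, Bonnet, Bureo Villafana, and Trotignon proved that, for each $t$, a single class forces all graphs of treewidth at most $t$. We strengthen this to an exact characterization: for every finite set $\cF$ of 2-connected graphs, we determine which families are forced by a weakly sparse class with no subgraph in $\cF$.

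With $\cF$ empty, this proves a conjecture of Cocks: the complete graphs and the complete bipartite graphs form the only minimal hereditary classes of unbounded treewidth. With $\cF=\{C_3,C_4\}$, it solves a problem of Alecu et al., as no class of girth at least five forces a graph of minimum degree three. On the other hand, every graph has a subdivision that can be forced under any prescribed lower bound on the girth. Our construction also lowers the treewidth bound for the $H$-free graphs from exponential to linear in $t$.
\end{abstract}

\section{Introduction}

By the Grid Minor theorem of Robertson and Seymour~\cite{RS}, large treewidth makes subdivided walls unavoidable as subgraphs. For induced subgraphs, what is unavoidable depends heavily on the ambient class. Let $\cC$ be a hereditary class of unbounded treewidth. We say that $\cC$ \emph{forces} a graph $H$ if the $H$-free graphs of $\cC$ have bounded treewidth, and that it forces a family $\cH$ if it forces each member of $\cH$. Whenever we say that a class forces something, it is understood to be hereditary and of unbounded treewidth. A family forced by some class is \emph{essential}. A class is \emph{weakly sparse} if some biclique $K_{s,s}$ is a subgraph of none of its members.

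Alecu, Bonnet, Bureo Villafana, and Trotignon ruled out an induced analogue of the Grid Minor theorem by showing that essential families abound.

\begin{theorem}[\cite{ABBT}]\label{thm:abbt}
For every $t$, some weakly sparse class forces all graphs of treewidth at most $t$, and some weakly sparse triangle-free class forces all triangle-free graphs of treewidth at most $t$.
\end{theorem}

They left open what happens beyond bounded treewidth, and beyond triangle-freeness. We settle both questions. The answer to the first is the following, where edgeless graphs count as complete bipartite.

\begin{theorem}\label{thm:families}
A family of graphs is essential if and only if it has bounded treewidth, or all its members are complete, or all its members are complete bipartite.
\end{theorem}

A hereditary class of unbounded treewidth is \emph{minimal} if all its proper hereditary subclasses have bounded treewidth, that is, if it forces each of its own members. By Theorem~\ref{thm:families}, there are exactly two minimal classes. This proves a conjecture of Cocks~\cite[Conjecture~1.5]{Cocks}, in the form given in~\cite[Conjecture~5]{ABBT}.

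We actually prove a more general statement, in which the forcing class has to avoid prescribed subgraphs. It uses \emph{thread decompositions}, a relaxation of elimination forests defined in Section~\ref{sec:threads-intro}.

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite, possibly empty, set of 2-connected graphs, and let $\cH$ be any family of graphs. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\cH$ is forced by a weakly sparse class in which no graph has a subgraph in $\cF$.
\item There is an integer $t\ge1$ such that every $H\in\cH$ has a thread decomposition of adhesion at most $t$ whose blow-up has no subgraph in $\cF$.
\end{enumerate}
Moreover, under \textup{(ii)} the class in \textup{(i)} can be chosen so that, for every $H\in\cH$, its $H$-free graphs have treewidth at most $8|V(H)|+2t+3$.
\end{theorem}

Theorem~\ref{thm:abbt} is the implication from (ii) to (i) for $\cF=\emptyset$ and $\cF=\{K_3\}$, with threads reduced to single vertices. Even there the bound is new: the one in~\cite{ABBT} is of order $3^t(t+|V(H)|)$.

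Here are two further instances. The class used in~\cite{ABBT} to force $H$ contains $K_{t,t}$ for $t=\tw(H)$. It turns out that the bicliques one really needs are governed by the degeneracy of $H$.

\begin{theorem}\label{thm:degeneracy}
Let $H$ be a graph of degeneracy $d\ge1$ and clique number $\omega$. Then $H$ is forced by a class with no $K_{d+1,d+1}$ and no $K_{\omega+1}$ subgraph. If $H$ is forced by a class with no $K_{s,s}$ subgraph, where $s\ge2$, then $s\ge d$.
\end{theorem}

Problem~2 of~\cite{ABBT} asks whether some graph $H$ (of girth at least five, or the question is trivial) is forced by no class of girth at least five. The Petersen graph is such a graph, by the second item below.

\begin{theorem}\label{thm:girth}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item A graph is forced by some class of girth at least five if and only if it has girth at least five and a thread decomposition of back-degree at most one.
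\item Every graph forced by a class of girth at least five is 2-degenerate.
\item For every $\ell\ge1$, the $\ell$-subdivision of any graph is forced by a class of girth at least $2\ell+2$.
\end{enumerate}
\end{theorem}

Our proof also shows that, in a weakly sparse class, large treewidth never has to be visible on small sets of vertices.

\begin{theorem}\label{thm:local}
For every hereditary weakly sparse class $\cC$ of unbounded treewidth, there is an integer $c$ with the following property. For all $r$ and $k$, some graph of $\cC$ has treewidth at least $k$ while all its subgraphs on at most $r$ vertices have treewidth at most $c$.
\end{theorem}

By Theorem~\ref{thm:abbt}, the constant $c$ has to depend on $\cC$.

\subsection{Threads and blow-ups}\label{sec:threads-intro}

Let $U$ be a connected set of vertices of a graph $H$. A non-empty set $Q\subseteq U$ is a \emph{thread} of $U$ if its vertices can be listed as $x_1,\dots,x_p$ so that
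\begin{itemize}[nosep]
\item every edge of $H[Q]$ joins two consecutive vertices of the list, and
\item every component of $H[U]-Q$ has either one neighbor in $Q$, or two neighbors in $Q$ that are consecutive in the list.
\end{itemize}
For instance, any single vertex of $U$ is a thread, and so is $U$ itself if it induces a path.

A \emph{thread decomposition} of $H$ is a rooted forest whose nodes are connected sets of $H$, with a thread $Q(U)$ of each node $U$. The roots are the components of $H$, and the children of $U$ are the components of $H[U]-Q(U)$. The threads thus partition $V(H)$. The \emph{level} $\lambda(x)$ of a vertex $x$ is the number of nodes containing $x$. The \emph{adhesion} of the decomposition is the maximum of $|N_H(U)|$ over its nodes. Its \emph{back-degree} is the maximum, over all vertices $x$, of the number of neighbors of $x$ of level less than $\lambda(x)$.

The \emph{blow-up} of the decomposition is the infinite graph obtained by replicating every node, recursively, over its neighborhood. Formally, its vertices are the pairs $(x,a)$ with $x\in V(H)$ and $a$ a sequence of $\lambda(x)$ positive integers. Two vertices $(x,a)$ and $(y,b)$ are adjacent if $xy\in E(H)$ and one of $a,b$ is a prefix of the other (possibly $a=b$).

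The two directions of Theorem~\ref{thm:main} go as follows. In Section~\ref{sec:wheel}, we lay out copies of threads along the layers of a layered wheel, and link them by long paths that create no small 2-connected subgraph. In Section~\ref{sec:converse}, we start from a forcing class and cut each copy of $H$ into pieces. The part below each cut has many disjoint replicas, while each piece is determined, up to boundedly many choices, by one of its vertices. We then destroy all the pieces that are not threads, in a bounded number of rounds that keep the treewidth large. Some copy of $H$ survives, and it exhibits the desired decomposition.

\subsection{Related work and further directions}

\textbf{Minimal classes.}
Cocks~\cite{Cocks} showed that there is no minimal class of bounded degree, or excluding a minor, or contained in a path-star class defined by a nested word. Treewidth and clique-width are bounded on the same weakly sparse classes~\cite{GW}. Hence Theorem~\ref{thm:families} also shows that no minimal hereditary class of unbounded clique-width is weakly sparse.

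\medskip
\textbf{Layered wheels and girth.}
Layered wheels were introduced by Sintiari and Trotignon~\cite{ST} and developed in~\cite{CT,ABBT}. Chudnovsky, Fischer, Hajebi, Spirkl, and Walczak~\cite{CFHSW} built related graphs of large girth and treewidth whose outerstring induced subgraphs have bounded treewidth. The last lemma of~\cite{ABBT} shows that proper layered wheels of girth at least five force no graph of minimum degree four. Theorem~\ref{thm:girth} lowers four to three and applies to all classes.

Two ideas in Section~\ref{sec:wheel} come from~\cite{ABBT}: the use of virtual edges, and the descent that finds either a small cut or a copy of $H$. What we add is the placement of whole threads in a layer, the control of small subgraphs, and a direct bramble argument for the treewidth bound. We only treat forbidden subgraphs, which leaves the following open.

\begin{problem}
What is the analogue of Theorem~\ref{thm:main} when the members of $\cF$ are forbidden as induced subgraphs?
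\end{problem}

\textbf{Sparsifying while keeping the treewidth large.}
Contracting small sets and re-expanding them sparingly, as in Lemma~\ref{lem:contract}, follows Korhonen's proof of the induced grid theorem for bounded degree~\cite{Korhonen} and the induced Menger theorems of~\cite{GKL,HNST}. Lemma~\ref{lem:wide} uses the standard way of finding far-apart vertices from weak coloring numbers~\cite{KPRS}. Its outcome resembles the ample constellations of~\cite{CHS}.

Bonnet~\cite{Bonnet} proved that weakly sparse graphs of large treewidth have 2-connected induced subgraphs of large treewidth and average degree close to two. He asked whether the degeneracy can also be bounded in terms of the excluded biclique $K_{s,s}$ alone. Excluding finitely many graphs one at a time with Theorem~\ref{thm:degeneracy}, we can make all subgraphs up to any prescribed size $s$-degenerate. We do not obtain the global statement, even in the following case.

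\begin{problem}
Does every graph of girth at least five and sufficiently large treewidth have a 2-degenerate induced subgraph of large treewidth?
\end{problem}

\section{Preliminaries}

We write $[m]$ for $\{1,\dots,m\}$. Graphs are finite and non-empty, except for blow-ups and the infinite graphs of Section~\ref{sec:wheel}.

\subsection{Graphs, treewidth, and brambles}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We denote by $N_H(U)$ the set of vertices outside $U$ with a neighbor in $U$. Two disjoint sets are \emph{anticomplete} if no edge joins them. A 2-connected graph has at least three vertices. The \emph{$\ell$-subdivision} of a graph replaces each edge by a path with $\ell$ internal vertices. An \emph{induced minor} is obtained by deleting vertices and contracting edges. A \emph{fan} is a graph with a vertex whose deletion leaves a possibly empty disjoint union of paths. Fans have treewidth at most two.

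A \emph{bramble} is a set of connected vertex sets, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a set meeting all its elements. The largest order of a bramble of $G$ is $\tw(G)+1$~\cite{SeymourThomas}.

\subsection{Grid induced minors}

We use two known results. The first is due to Abrishami, Alecu, Chudnovsky, Hajebi, and Spirkl~\cite[Theorem~6.5]{AACHS}; see~\cite{Bonnet} for this formulation.

\begin{theorem}\label{thm:topological}
For all $g$ and $s$, every graph of sufficiently large treewidth has the $g\times g$ grid as an induced minor or a subdivision of $K_s$ as a subgraph.
\end{theorem}

\begin{theorem}[{\cite[Lemma~3.6]{AAKST}, see also~\cite{Bonnet}}]\label{thm:walls}
For all $h$ and $k$, every graph with a sufficiently large grid as an induced minor contains, as an induced subgraph, a subdivision of the $k\times k$ wall in which every edge is subdivided at least $h$ times, or the line graph of such a subdivision.
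\end{theorem}

The requirement on $h$ is met by starting from a larger wall and keeping well-spaced rows and columns. The treewidth of both outcomes tends to infinity with $k$.

\subsection{Weak reachability}

Let $<$ be a linear order on $V(G)$. We denote by $\WR_\rho[v]$ the set of vertices $u$ for which some path of length at most $\rho$ from $v$ to $u$ has $u$ as its smallest vertex. Thus, if $D$ is connected and $|D|\le\rho$, then $\min D\in\WR_\rho[v]$ for every $v\in D$.

Dvo\v{r}\'ak~\cite{Dvorak} proved that a weakly sparse class with no induced subdivision of some fixed graph has bounded expansion. Zhu~\cite{Zhu} proved that classes of bounded expansion have bounded weak coloring numbers. Together, they give the following.

\begin{theorem}\label{thm:wcol}
Let $\cC$ be a weakly sparse class that excludes some grid as an induced minor. For every $\rho$ there is an integer $w$ such that every $G\in\cC$ has a vertex order with $|\WR_\rho[v]|\le w$ for all $v\in V(G)$.
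\end{theorem}

\section{Thread decompositions and their blow-ups}

In a thread decomposition, the ends of an edge lie in the same thread, or in the threads of a node and of one of its strict ancestors. For a node $U$, and a sequence $a$ whose length is the level of the vertices of $Q(U)$, we set
\[
Q(U,a):=Q(U)\times\{a\},\qquad
S(U,a):=\{(y,b): y\in N_H(U),\ b\text{ is the prefix of $a$ of length }\lambda(y)\}.
\]
The sets $Q(U,a)$ partition the blow-up. Each edge of the blow-up lies within some $Q(U,a)$, or joins some $Q(U,a)$ to $S(U,a)$. The map $(x,a)\mapsto x$ is a homomorphism to $H$, and the all-one sequences give a copy of $H$.

Any linear order $\prec$ on $V(H)$ yields a thread decomposition, its \emph{elimination forest}. For $x\in V(H)$, let $U_x$ be the component containing $x$ of $H[\{y:y\succeq x\}]$, and let $S_x:=N_H(U_x)$. The nodes are the sets $U_x$, with $Q(U_x)=\{x\}$. We view this forest as a forest on $V(H)$. Then $U_x$ is the set of descendants of $x$, including $x$, and $S_x$ consists of strict ancestors of $x$, all of which precede $x$.

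\begin{observation}\label{obs:degenerate}
If a thread decomposition has back-degree $d$, then the finite subgraphs of its blow-up are $(d+1)$-degenerate, and even $d$-degenerate if all threads are singletons. If $d\ge1$, the blow-up contains $K_{d,m}$ as a subgraph for every $m$.
\end{observation}

\begin{proof}
Order the vertices by level, and then along each $Q(U,a)$. A vertex has at most $d$ neighbors of smaller level, and at most one earlier neighbor in its own set $Q(U,a)$. For the last claim, take $x$ with $d$ neighbors of smaller level, and vary the last entry of $a$ in $(x,a)$.
\end{proof}

\begin{lemma}\label{lem:adhesion}
A graph with a thread decomposition of adhesion at most $t$ has treewidth at most $t+1$. A graph of treewidth at most $t$ has a thread decomposition of adhesion at most $t$.
\end{lemma}

\begin{proof}
For a node $U$ with thread $x_1,\dots,x_p$, form a path of bags $N_H(U)\cup\{x_i,x_{i+1}\}$, or the single bag $N_H(U)\cup\{x_1\}$ if $p=1$. For each child $U'$ of $U$, one of these bags contains $N_H(U')$, and we attach the path of $U'$ to it. This gives a tree-decomposition of width at most $t+1$ of each component.

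For the second claim, take a chordal supergraph of clique number at most $t+1$, and an order in which the earlier neighbors of each vertex form a clique of it. Every $y\in S_x$ is joined to $x$ by a path whose internal vertices come after both, so $y$ is an earlier neighbor of $x$ in the supergraph. The elimination forest thus has adhesion at most $t$.
\end{proof}

Three vertices of a connected set $U$ are \emph{unaligned in $U$} if every two of them are joined by a path within $U$ that avoids the third.

\begin{lemma}\label{lem:aligned}
Let $U$ be a connected set of $H$ and $\emptyset\ne Q\subseteq U$. If no three vertices of $Q$ are unaligned in $U$, then $Q$ is a thread of $U$.
\end{lemma}

\begin{proof}
Define a graph on $Q$ by joining two vertices whenever $H[U]$ has a path between them with no internal vertex in $Q$. This graph is connected. Three vertices on one of its cycles, or three neighbors of one of its vertices, would be unaligned in $U$. So it is a path, and we list $Q$ along this path.
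\end{proof}

\section{A layered wheel with prescribed small subgraphs}\label{sec:wheel}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:construction}
Let $t,r\ge1$, and let $\cH$ be a family of graphs, each given with a thread decomposition of adhesion at most $t$. There is a hereditary class $\cC$ of $(t+1)$-degenerate graphs, of unbounded treewidth, such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item for every $H\in\cH$, the $H$-free graphs of $\cC$ have treewidth at most $8|V(H)|+2t+3$, and
\item every 2-connected subgraph on at most $r$ vertices of a graph of $\cC$ is a subgraph of the blow-up of one of the given decompositions.
\end{enumerate}
\end{theorem}

We keep one graph of $\cH$ per isomorphism class. We may assume that $\cH$ contains $K_2$, decomposed into two singleton threads. Indeed, this decomposition has adhesion one, and its blow-up is a forest. Let $B$ be the disjoint union of the blow-ups. For a sequence $a$, we write $a^-$ for $a$ without its last entry, and $aj$ for $a$ followed by $j$.

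\medskip
\textbf{Construction of the cells.}
We build an infinite rooted tree, whose nodes are called \emph{cells}. Each cell $\alpha$ has a closed real interval $I_\alpha$ and a label $(U,a)$, where $U$ is a node of the decomposition of some $H\in\cH$. We set $V_\alpha:=Q(U,a)$ and $S_\alpha:=S(U,a)$. The root cell has depth $0$, interval $[0,1]$, and label $(V(K_2),1)$.

Let $\alpha$ be a cell of depth $n$ with label $(U,a)$. Let $x_1,\dots,x_p$ be the thread of $U$, and set $v_i:=(x_i,a)$. Split $I_\alpha$ into $2p-1$ closed intervals of equal length, called \emph{slots} and numbered from left to right. Let $J(v_i)$ be the union of those slots $2i-2$, $2i-1$, $2i$ that exist. Slot $2i-1$ is the \emph{private slot} of $v_i$. The children of $\alpha$ are the following, where each occurrence of $j$ stands for an integer not used before.
\begin{itemize}
\item For each $i\in[p]$, a \emph{repeat child} with label $(U,a^-j)$, placed in the private slot of $v_i$.
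\item For each child $U'$ of $U$, a \emph{continuation child} with label $(U',aj)$. It is placed in a slot that is contained in $J(v_i)$ for every $x_i\in N_H(U')$. Such a slot exists because $Q(U)$ is a thread.
\item In every slot, for each graph of $\cH$ with at most $n+2$ vertices and each of its components $U'$, a \emph{start child} with label $(U',j)$.
\end{itemize}
Each slot receives a finite, positive number of children. We split it into as many closed intervals of equal length, which become the intervals of these children. Thus the cells of any given depth tile $[0,1]$. Labels are pairwise distinct, so the sets $V_\alpha$ are pairwise disjoint.

\medskip
\textbf{Construction of $\Gamma$, $\Gamma^+$, and $W$.}
Let $\Gamma$ be the subgraph of $B$ induced by the union of the sets $V_\alpha$. The \emph{layer} $L_n$ is the union of the sets $V_\alpha$ over the cells of depth $n$, ordered from left to right by the intervals $J(v)$. We obtain $\Gamma^+$ from $\Gamma$ by adding a \emph{virtual edge} between any two consecutive non-adjacent vertices of a layer. We obtain $W$ from $\Gamma^+$ by subdividing each virtual edge $r$ times. Finally, $\cC$ is the class of finite induced subgraphs of $W$.

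\begin{observation}\label{obs:cells}
If $\beta$ is a child of $\alpha$, then $S_\beta\subseteq S_\alpha\cup V_\alpha$, and $I_\beta\subseteq J(u)$ for every $u\in S_\beta$. Each layer induces a path in $\Gamma^+$, and each other edge of $\Gamma^+$ joins $V_\beta$ to $S_\beta$ for some cell $\beta$. In particular, $J(u)\cap J(v)\ne\emptyset$ for every edge $uv$ of $\Gamma^+$.
\end{observation}

\begin{proof}
We have $S_\beta=S_\alpha$ for a repeat child, and $S_\beta=\emptyset$ for a start child. For a continuation child, we use $N_H(U')\subseteq N_H(U)\cup Q(U)$ and the choice of its slot. The first claim follows by induction on the depth. Hence $S_\beta$ lies in layers of smaller index than $V_\beta$, and the other claims follow from the description of the edges of a blow-up.
\end{proof}

\begin{observation}\label{obs:easy}
The class $\cC$ has unbounded treewidth, consists of $(t+1)$-degenerate graphs, and satisfies item~\textup{(b)} of Theorem~\ref{thm:construction}.
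\end{observation}

\begin{proof}
For every $n$, some cell of depth $n$ is labeled by the root node of $K_2$. Its only vertex is adjacent to the vertex of its continuation child, to that of the repeat child of the latter, and so on. Hence any two layers are joined by an edge, and $W$ has every complete graph as a minor.

A finite subgraph of $W$ either contains a subdivision vertex, of degree at most two, or is a subgraph of $B$. As back-degree is at most adhesion, Observation~\ref{obs:degenerate} gives the degeneracy. A 2-connected subgraph that contains a subdivision vertex contains its whole subdivided edge, hence more than $r$ vertices. This gives~(b).
\end{proof}

We turn to item~(a). Fix $H\in\cH$ with $h$ vertices, and a finite set $X\subseteq V(\Gamma)$ such that $\Gamma[X]$ is $H$-free. For a real $\tau$, let
\[
X_n(\tau):=\{v\in X\cap(L_n\cup L_{n+1}\cup\cdots):\tau\in J(v)\}.
\]
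We call $\tau$ \emph{generic} if it is not an endpoint of the interval of any cell. All but countably many reals are generic. The next lemma plays the role of the bounded-branch property of~\cite{ABBT}.

\begin{lemma}\label{lem:cut}
For every cell $\alpha$ of depth $n$, there is a generic $\tau\in I_\alpha$ with $|X_n(\tau)|\le2h$.
\end{lemma}

\begin{proof}
Consider a cell $\beta$ of depth $k$ with label $(U,a)$, where $U$ is a node of the decomposition of $H$. We call $\beta$ \emph{cheap} if $|X_k(\tau)|\le|U|$ for some generic $\tau\in I_\beta$. We call it \emph{complete} if there are vertices $(x,a_x)\in X$, one for each $x\in U$, such that $a^-$ is a prefix of every $a_x$, and $(x,a_x)$ is adjacent to $(y,a_y)$ for every edge $xy$ of $H[U]$.

We show by downward induction on $k$ that $\beta$ is cheap or complete. If $X$ meets no layer of index at least $k$, then $\beta$ is cheap. Otherwise we distinguish two cases.

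Suppose that some $v\in V_\beta$ is not in $X$, and consider the repeat child in the private slot of $v$. If this child is complete, then so is $\beta$. If it is cheap, as witnessed by $\tau$, then $X_k(\tau)=X_{k+1}(\tau)$, so $\beta$ is cheap.

Suppose now that $V_\beta\subseteq X$. If the continuation child of some $U'$ is cheap, as witnessed by $\tau$, then $|X_k(\tau)|\le|Q(U)|+|U'|\le|U|$. Otherwise all continuation children are complete. The sequences of their witnessing vertices have $a$ as a prefix, so these vertices together with $V_\beta$ show that $\beta$ is complete. This ends the induction.

Starting from $\alpha$, repeatedly move to a child in the first slot, until reaching a cell of depth $n':=\max(n,h-2)$. In its first slot, this cell has a start child for each component of $H$. If all of these were complete, their witnessing vertices would induce $H$ in $\Gamma[X]$, since non-adjacent vertices of $H$ have non-adjacent copies in $B$. So one of them is cheap, and contains a generic $\tau$ with $|X_{n'+1}(\tau)|\le h$. First slots are private, so each of the at most $h$ layers $L_n,\dots,L_{n'}$ contributes at most one more vertex to $X_n(\tau)$.
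\end{proof}

\begin{lemma}\label{lem:tw}
The graph $\Gamma^+[X]$ has treewidth at most $8h+2t+3$.
\end{lemma}

\begin{proof}
A \emph{window} is a triple $(n,\sigma,\tau)$ such that $\sigma<\tau$ are generic, both $X_n(\sigma)$ and $X_n(\tau)$ have size at most $2h$, and $[\sigma,\tau]$ meets at most two cells of depth $n$. Its \emph{inside} is
\[
R:=\{v\in X\cap(L_n\cup L_{n+1}\cup\cdots):J(v)\subseteq(\sigma,\tau)\}.
\]
Let $\partial$ be the union of $X_n(\sigma)$, $X_n(\tau)$, and the sets $S_\alpha$ for the cells $\alpha$ of depth $n$ that meet $[\sigma,\tau]$. Then $|\partial|\le4h+2t$.

We claim that $\partial$ contains every $u\in X\setminus R$ with a neighbor $v\in R$. If the layer of $u$ has index at least $n$, then $J(u)$ meets $(\sigma,\tau)$ without being contained in it, so it contains $\sigma$ or $\tau$. Otherwise $u\in S_\beta$, where $\beta$ is the cell of $v$. By Observation~\ref{obs:cells}, $u\in S_\alpha$ for the ancestor $\alpha$ of $\beta$ of depth $n$.

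Suppose that $\Gamma^+[X]$ has a bramble of order more than $8h+2t+4$. Call a window \emph{heavy} if its inside contains an element of the bramble. The window $(0,-1,2)$ is heavy. We show that a heavy window $(n,\sigma,\tau)$ yields a heavy window $(n+1,\sigma',\tau')$. This is a contradiction, since $X$ is finite.

By Lemma~\ref{lem:cut}, in each cell of depth $n+1$ contained in $(\sigma,\tau)$ we can pick a generic point $\xi$ with $|X_{n+1}(\xi)|\le2h$. These points cut $[\sigma,\tau]$ into closed intervals $[\sigma',\tau']$. Each cell of depth $n+1$ meeting such an interval contains one of its ends. Hence every $(n+1,\sigma',\tau')$ is a window.

For each bramble element $A\subseteq R$, the set $J(A):=\bigcup_{v\in A}J(v)$ is an interval, and any two of these intervals meet, by Observation~\ref{obs:cells}. So they have a common point, which lies in one of the intervals $[\sigma',\tau']$. Let
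\[
Z:=\partial\cup X_{n+1}(\sigma')\cup X_{n+1}(\tau')\cup\{v\in L_n:J(v)\cap[\sigma',\tau']\ne\emptyset\}.
\]
For $v\in L_n$, the interval $J(v)$ is a union of cells of depth $n+1$, and each such cell lies in at most two of these intervals. So the last set has at most four vertices, and $|Z|\le8h+2t+4$.

Some bramble element $A$ therefore avoids $Z$. It is connected, avoids $\partial$, and meets or is adjacent to an element contained in $R$. Thus $A\subseteq R$. Now $J(A)$ meets $[\sigma',\tau']$ but contains neither end, so $J(A)\subseteq(\sigma',\tau')$. It follows that $A$ avoids $L_n$, and that $(n+1,\sigma',\tau')$ is heavy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By Observation~\ref{obs:easy}, only (a) remains. Let $W[Y]$ be finite and $H$-free, and set $X:=Y\cap V(\Gamma)$. Then $\Gamma[X]=W[X]$ is $H$-free. The graph $W[Y]$ arises from a subgraph of $\Gamma^+[X]$ by subdividing edges and adding pendant or isolated paths. Its treewidth is thus at most $\max(2,\tw(\Gamma^+[X]))$, and we conclude by Lemma~\ref{lem:tw}.
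\end{proof}

\section{Key lemmas on weakly sparse classes}\label{sec:converse}

A class $\cC$ is \emph{$t$-narrow} if it excludes some grid as an induced minor and, for every $h$, there is an integer $M$ such that no graph of $\cC$ contains the following configuration:
\begin{quote}
a set $S$ of $t+1$ vertices, and $M$ pairwise disjoint connected sets of size at most $h$, each of which is disjoint from $S$ and contains a neighbor of every vertex of $S$.
\end{quote}
It is \emph{narrow} if it is $t$-narrow for some $t\ge1$. Classes that are not narrow force very little.

\begin{lemma}\label{lem:wide}
Let $\cC$ be a hereditary weakly sparse class that is not narrow. For all $h,k\ge1$, it contains a graph of treewidth at least $k$ whose connected induced subgraphs on at most $h$ vertices are fans.
\end{lemma}

\begin{proof}
If every grid is an induced minor of some graph of $\cC$, we apply Theorem~\ref{thm:walls}. In both outcomes, a connected induced subgraph on at most $h$ vertices is a path, a subdivided claw, or the line graph of a subdivided claw. All of these are fans.

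Otherwise, let $w$ be given by Theorem~\ref{thm:wcol} for $\rho=h$. As $\cC$ is not narrow, there is an integer $\ell$ such that, for arbitrarily large $M$, some $G\in\cC$ contains the configuration above with $|S|=(k+1)w$ and with connected sets $D_1,\dots,D_M$ of size at most $\ell$. Order $G$ as in Theorem~\ref{thm:wcol}. Greedily color $G$ with $w$ colors so that each vertex $v$ gets a color not used on $\WR_h[v]\setminus\{v\}$. Let $S'$ consist of $k+1$ vertices of $S$ of the same color.

Discard the at most $(k+1)w$ sets $D_i$ that meet $\bigcup_{v\in S'}\WR_h[v]$. As $G$ is $w$-degenerate, the union of $q$ sets $D_i$ spans at most $w\ell q$ edges. By Tur\'an's theorem, if $M$ is large enough, then $\binom{k+1}2$ of the remaining sets are pairwise anticomplete. Assign one of them to each pair of vertices of $S'$, and join the pair by a shortest path with interior in its set. Let $G'$ be the subgraph induced by these paths.

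The graph $G'$ contains a subdivision of $K_{k+1}$, and $G'-S'$ is a disjoint union of paths. Suppose that a connected set $D$ of $G'$ with $|D|\le h$ contains two vertices $u,v$ of $S'$. Then $\min D\in\WR_h[u]\cap\WR_h[v]$. This contradicts the coloring if $\min D\in S'$, and the discarding otherwise. So $D$ has at most one vertex in $S'$, and induces a fan.
\end{proof}

The next lemma destroys many unaligned triples at once.

\begin{lemma}\label{lem:contract}
For all $g,h,k\ge1$ there is an integer $k'$ with the following property. Let $G$ have treewidth at least $k'$ and no $g\times g$ grid as an induced minor. Let $D_1,\dots,D_q$ be pairwise disjoint connected sets of size at most $h$, and let $T_i\subseteq D_i$ consist of three vertices unaligned in $D_i$. Then $G$ has an induced subgraph of treewidth at least $k$ that misses a vertex of every $T_i$.
\end{lemma}

\begin{proof}
We first note that any two vertices of $D_i$, possibly equal, are joined within $D_i$ by a path missing a vertex of $T_i$. Indeed, if a path visits the three vertices of $T_i$ in the order $u,v,u'$, we can reroute it between $u$ and $u'$ so as to avoid $v$.

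Let $G^*$ be obtained by contracting each $D_i$. A vertex $z$ of $G^*$ stands for a set $D(z)$, which is some $D_i$ or a singleton. Number the vertices of each $D(z)$ with distinct elements of $[h]$. We have $\tw(G)+1\le h(\tw(G^*)+1)$, and $G^*$ is an induced minor of $G$. By Theorem~\ref{thm:topological}, we can choose $k'$ so that $G^*$ contains a subdivision of $K_s$, where $s$ is the Ramsey number for $h^2$ colors and cliques of size $k+1$. Let $z_1,\dots,z_s$ be its branch vertices.

Represent each edge of this subdivision by an edge of $G$, whose ends we call \emph{terminals}. Color each pair $i<j$ by the numbers of the two terminals at which the $z_i$--$z_j$ path leaves $D(z_i)$ and enters $D(z_j)$. Keep only the subdivision of a monochromatic $K_{k+1}$, and the terminals of its edges. For each of its vertices $z$, including the branch vertices, $D(z)$ now contains at most two terminals. Join them by a path within $D(z)$, chosen to miss a vertex of $T_i$ if $D(z)=D_i$. These paths induce a subgraph that has a $K_{k+1}$ minor and contains no $T_i$.
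\end{proof}

We come to the main technical lemma.

\begin{lemma}\label{lem:narrow}
Let $\cC$ be a weakly sparse $t$-narrow class that forces a connected graph $H$, and let $m\ge1$. Then $H$ has a thread decomposition of adhesion at most $t$ such that every connected subgraph of its blow-up on at most $m$ vertices is a subgraph of a graph of $\cC$.
\end{lemma}

\begin{proof}
Set $h:=|V(H)|$. Choose $M>hm^h$ as in the definition of $t$-narrow for $h$, and let $w$ be given by Theorem~\ref{thm:wcol} for $\rho=2h$. Set
\[
b:=h!\cdot2^h\cdot h\cdot(Mhw)^h.
\]
Choose $G\in\cC$ of treewidth so large that, after $wbh^3$ successive applications of Lemma~\ref{lem:contract}, the treewidth still exceeds that of every $H$-free graph of $\cC$. Order $V(G)$ so that $|\WR_{2h}[v]|\le w$ for all $v$. All the definitions below refer to $G$ and this order, even when we later pass to subgraphs.

\medskip
\textbf{Free vertices and pieces.}
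A \emph{copy} is an isomorphism $\psi$ from $H$ to an induced subgraph of $G$. It pulls the order of $G$ back to an order $\prec$ on $V(H)$, whose elimination tree defines sets $U_x$ and $S_x$. We define the \emph{free} vertices of all copies simultaneously, by induction on $|U_x|$. The \emph{type} of $(\psi,x)$ consists of
\begin{itemize}[nosep]
\item the order $\prec$ and the vertex $x$,
\item the set of vertices of $U_x\setminus\{x\}$ that are free for $\psi$, and
\item the restriction of $\psi$ to $S_x$.
\end{itemize}
The vertex $x$ is \emph{free} for $\psi$ if there are $M$ copies $\psi'$ such that every $(\psi',x)$ has the type of $(\psi,x)$, and the sets $\psi'(U_x)$ are pairwise disjoint. In that case $|S_x|\le t$, by the choice of $M$.

The \emph{heads} of $\psi$ are its free vertices and the root of its elimination tree. The \emph{piece} $Q_x$ of a head $x$ is the set of vertices whose closest head ancestor is $x$; it contains $x$. The components of $H[U_x]-Q_x$ are the sets $U_y$, for the heads $y$ whose parent is in $Q_x$. We call $\psi$ \emph{straight} if $Q_x$ is a thread of $U_x$ for every head $x$. In that case the sets $U_x$, for the heads $x$, form a thread decomposition of adhesion at most $t$, with $Q(U_x)=Q_x$.

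\medskip
\textbf{Claim 1.} \emph{If some copy $\psi$ is straight, then its decomposition satisfies the lemma.}

\smallskip
Let $B_m$ be the part of the blow-up induced by the vertices $(x,a)$ such that $a$ starts with $1$ and has all its entries in $[m]$. It has fewer than $M$ vertices. Every connected subgraph of the blow-up on at most $m$ vertices embeds in $B_m$, by renaming the entries position by position. So it is enough to find $B_m$ as a subgraph of $G$.

We embed the sets $Q(U_x,a)$ from the root down. For each of them we choose a copy $\psi_{x,a}$, and send $(z,a)$ to $\psi_{x,a}(z)$ for $z\in Q_x$. We maintain that $\psi_{x,a}$ has the same order as $\psi$ and the same free vertices in $U_x\setminus\{x\}$, and that it maps each vertex of $S_x$ to the image of the corresponding vertex of $S(U_x,a)$. This ensures that all edges of $B_m$ are present. For the root we use $\psi$.

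Let $U_y$ be a child of $U_x$, and let $j\in[m]$. Then $y$ is free for $\psi_{x,a}$. Among the $M$ copies witnessing this, one maps $U_y$ to vertices not used so far, and we take it as $\psi_{y,aj}$. It has the required order and free vertices, and it agrees with $\psi_{x,a}$ on $S_y\subseteq S_x\cup Q_x$. This proves Claim~1.

\medskip
\textbf{Claim 2.} \emph{For each $v\in V(G)$, there are at most $b$ sets of the form $\psi(Q_x)$, where $\psi$ is a copy and $x$ is a head of $\psi$ with $\psi(x)=v$.}

\smallskip
There are at most $h!\cdot2^h\cdot h$ choices for the order $\prec$, the set of free vertices, and $x$. Fix them; this determines $Q_x$ and all the sets $U_y$ and $S_y$. For $u\in S_x$, the set $\psi(U_x\cup\{u\})$ is connected, contains $v$, and has minimum $\psi(u)$. So $\psi(u)\in\WR_h[v]$, which leaves at most $w$ choices.

We now choose $\psi(y)$ for $y\in Q_x\setminus\{x\}$, in increasing order. Since $S_y\subseteq S_x\cup\{z\in Q_x:z\prec y\}$, the previous choices determine the type of $(\psi,y)$. Fix a maximal family of pairwise disjoint sets $\psi'(U_y)$ with $(\psi',y)$ of this type, and let $Z$ be its union. The set $Z$ depends only on the type, and $|Z|<Mh$ because $y$ is not free. By maximality, $\psi(U_y)$ contains some $z\in Z$. Hence $\psi(y)=\min\psi(U_y)\in\WR_h[z]$, which leaves at most $Mhw$ choices. As $|S_x\cup Q_x|\le h$, Claim~2 follows.

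\medskip
\textbf{Finding a straight copy.}
Suppose that $x$ is a head of a copy $\psi$, with $\psi(x)=v$, and that $T\subseteq\psi(Q_x)$ consists of three vertices unaligned in $\psi(U_x)$. We then call $(v,T)$ a \emph{defect at $v$}, and $\psi(U_x)$ a \emph{support} of this defect. A support is connected, has at most $h$ vertices, and has minimum $v$. By Claim~2, there are at most $bh^3$ defects at each vertex. Number them.

Color $G$ with $w$ colors so that each vertex $v$ gets a color not used on $\WR_{2h}[v]\setminus\{v\}$. Supports of defects at two vertices $v<v'$ of the same color are disjoint. Otherwise their union would be a connected set of size at most $2h$ with minimum $v$, so $v\in\WR_{2h}[v']$.

Starting from $G$, we perform one round for each color and each $i\in[bh^3]$. For every vertex $v$ of that color whose $i$th defect $(v,T)$ exists and has a support in the current graph, we select one such support. The selected supports are pairwise disjoint. Lemma~\ref{lem:contract} then gives an induced subgraph of the current graph that contains none of the corresponding triples $T$.

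By the choice of $G$, the final graph contains the image of some copy $\psi$. If $\psi$ is not straight, Lemma~\ref{lem:aligned} gives a defect $(v,T)$ with a support in the final graph. That support was present in the round devoted to $(v,T)$, so a vertex of $T$ was deleted in that round, a contradiction. Thus $\psi$ is straight, and we conclude by Claim~1.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\ge1$ bound the number of vertices of the members of $\cF$. Theorem~\ref{thm:construction} with $r=m$ shows that (ii) implies (i), with the stated bound.

Conversely, let $\cC$ be as in (i). It contains every $H\in\cH$, and forces every component of $H$. The members of $\cF$ are connected, so we may decompose the components separately. If $\cC$ is $t$-narrow, Lemma~\ref{lem:narrow} gives~(ii).

If $\cC$ is not narrow, then every component of $H$ is a fan, by Lemma~\ref{lem:wide}. As its first thread, take a vertex whose deletion leaves disjoint paths, and then take each of these paths as a thread. This decomposition has adhesion at most one. A 2-connected subgraph of its blow-up lies in one copy of one path together with one copy of the deleted vertex. It is thus a subgraph of $H\in\cC$, and is not in $\cF$.
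\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Theorem~\ref{thm:main} with $\cF=\emptyset$ and Lemma~\ref{lem:adhesion}, a family is forced by a weakly sparse class if and only if it has bounded treewidth. The class of complete graphs forces each of its members, and so does the class of complete bipartite graphs.

It remains to consider a family $\cH$ forced by a class that is not weakly sparse. By Ramsey's theorem, this class contains all complete graphs or all complete bipartite graphs. In the first case every $H\in\cH$ is an induced subgraph of a complete graph, and in the second case of a complete bipartite graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degeneracy}]
Order $H$ so that each vertex has at most $d$ earlier neighbors. The elimination forest has back-degree at most $d$, so its blow-up has no $K_{d+1,d+1}$ subgraph, by Observation~\ref{obs:degenerate}. The blow-up has no $K_{\omega+1}$ either, as it maps homomorphically to $H$. We apply Theorem~\ref{thm:main} with $\cF=\{K_{d+1,d+1},K_{\omega+1}\}$.

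For the second claim, Theorem~\ref{thm:main} with $\cF=\{K_{s,s}\}$ gives a decomposition whose blow-up has no $K_{s,s}$ subgraph. By Observation~\ref{obs:degenerate}, its back-degree is at most $s-1$, and $H$ is $s$-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
A class of girth at least five has no $K_{2,2}$ subgraph, so it is weakly sparse. For (a), by Theorem~\ref{thm:main}, it suffices to show that a blow-up has girth at least five if and only if $H$ does and the back-degree is at most one. Both conditions are necessary, since the blow-up contains $H$, and contains $K_{2,2}$ when the back-degree is at least two.

Assume that both hold. A triangle of the blow-up would project to a triangle of $H$. A 4-cycle would project to a 4-cycle, unless two opposite vertices are $(x,a)$ and $(x,a')$ with $a\ne a'$. A common neighbor $(y,b)$ of these two has $b$ a proper prefix of both $a$ and $a'$. So $y$ is a neighbor of $x$ of smaller level, and $b$ is determined by $y$. Hence there is at most one common neighbor. This proves (a), and (b) follows by Observation~\ref{obs:degenerate}.

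For (c), decompose the $\ell$-subdivision as follows. In a node containing an original vertex, take one such vertex as the thread. Any other node is the interior of a subdivided edge, and we take it whole. In the blow-up, each copy of such an interior consists of vertices of degree two and links copies of two distinct original vertices. Every cycle thus traverses at least two of these paths, and has length at least $2\ell+2$. We apply Theorem~\ref{thm:main} with $\cF=\{C_3,\dots,C_{2\ell+1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $\cC$ is not narrow, Lemma~\ref{lem:wide} shows that $c=2$ works. If $\cC$ is $t$-narrow, we take $c=t+1$. Every subclass of $\cC$ is $t$-narrow, so by Lemmas~\ref{lem:narrow} and~\ref{lem:adhesion} none forces a connected graph of treewidth more than $c$. We can therefore exclude as induced subgraphs, one at a time, the finitely many connected graphs with at most $r$ vertices and treewidth more than $c$. The class remains hereditary and of unbounded treewidth at each step.
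\end{proof}

\end{document}
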